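\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}^1(M)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof of H\"{o}lder stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Axiom A, strong transversality, structural stability,
H\"{o}lder conjugacy, Green function.}

\subjclass[2020]{37C20; 37C75; 37D20.}

\begin{abstract}
We give a short proof of J.~An's theorem that a diffeomorphism
satisfying Axiom A and the strong transversality condition is
conjugate to each of its small $C^1$ perturbations by a globally
H\"{o}lder homeomorphism. The proof constructs no invariant
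subbundles and does not use the Robbin--Robinson theorem. It gives
the same exponents as the original proof, applies to $C^1$ rather
than $C^2$ diffeomorphisms, and shows that the inverse of the
conjugacy is H\"{o}lder as well.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact $C^\infty$ manifold without boundary and
$\Diff$ is its group of $C^1$ diffeomorphisms. One calls $f\in\Diff$
\emph{structurally stable} if every $g$ in some $C^1$ neighborhood of
$f$ has the form $hfh^{-1}$ with $h$ a homeomorphism, and
\emph{H\"{o}lder stable} if $h$ can moreover be taken H\"{o}lder on
all of $M$. \emph{Axiom A} asks that the nonwandering set $\Omega$ of
$f$ be hyperbolic and be the closure of the set of periodic points.
The \emph{strong transversality condition} asks that
$T_xW^s(p)+T_xW^u(q)=T_xM$ whenever $p,q\in\Omega$ and
$x\in W^s(p)\cap W^u(q)$. Together, these two conditions are
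sufficient for structural stability by Robbin \cite{R1} and Robinson
\cite{R2}, and necessary by Ma\~{n}\'{e} \cite{M2}.

J.~An \cite{An} showed that for $C^2$ diffeomorphisms they also
characterize H\"{o}lder stability. The purpose of this paper is to
give a much simpler proof, which also removes the $C^2$ assumption.

\begin{theorem}\label{T:main}
A diffeomorphism $f\in\Diff$ satisfies Axiom A and the strong
transversality condition if and only if it is H\"{o}lder stable.
\end{theorem}

A H\"{o}lder stable map is structurally stable, so the ``if'' part is
Ma\~{n}\'{e}'s theorem, which we quote, as does \cite{An}. The ``only
if'' part is contained in the quantitative statement below.

Hyperbolicity of $\Omega$ means that there are a continuous
$Tf$-invariant splitting $TM|_\Omega=E^u\oplus E^s$, a smooth
Riemannian metric and a number $\lambda\in(0,1)$ with
\begin{equation}\label{E:lambda}
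\|Tf|_{E^s}\|\leq\lambda,\qquad \|Tf^{-1}|_{E^u}\|\leq\lambda.
\end{equation}
Let $d$ be the distance of this metric. (If $M$ is disconnected, we
put different components at a fixed distance larger than their
diameters.) For $g\in\Diff$ let $l(g)$ be the larger of the Lipschitz
constants of $g$ and $g^{-1}$ with respect to $d$. Then $l(g)\geq1$,
and $l(g)$ is continuous in $g$.

\begin{theorem}\label{T:main2}
Let $f\in\Diff$ satisfy Axiom A and the strong transversality
condition, let $\lambda$ be as in \eqref{E:lambda}, and let
$\alpha\in(0,1)$ be such that $\lambda\,l(f)^\alpha<1$. Given a
neighborhood $\mathcal{V}$ of $\id$ in $C^\alpha(M,M)$, there are a
neighborhood $\mathcal{N}$ of $f$ in $\Diff$ and a $C^1$ map
$\mathcal{N}\to C^0(M,M)$, $g\mapsto h_g$, such that $h_f=\id$ and,
for all $g\in\mathcal{N}$, the map $h_g$ is a homeomorphism with
\[
g=h_gfh_g^{-1},\qquad h_g\in\mathcal{V},\qquad h_g^{-1}\in\mathcal{V}.
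\]
\end{theorem}

For $f$ of class $C^2$, and without the assertion about $h_g^{-1}$,
this is \cite[Theorem 1.2]{An}. We embed $M$ smoothly in some $\R^m$
and regard the Banach manifolds $\Diff$, $C^0(M,M)$ and
$C^\alpha(M,M)$, in the usual way, as submanifolds of the
corresponding spaces of maps $M\to\R^m$. Thus $h$ is $C^\alpha$ close
to $\id$ when the supremum norm and the $\alpha$-H\"{o}lder constant
of $h-\id:M\to\R^m$ are small.

H\"{o}lder continuity of the conjugacy on a hyperbolic set is
classical \cite[Theorem 19.1.2]{KH}. The proof on all of $M$ in
\cite{An} refines the method of \cite{R1,R2}. It builds compatible
H\"{o}lder invariant subbundles by induction over the basic sets,
estimates the infinite series that give a right inverse of the
linearized conjugacy equation, and proves an implicit function
theorem with two norms. None of these three steps occurs here.

Several of our ingredients come from earlier work. Solving the
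conjugacy equation in a space of continuous maps goes back to Moser
\cite{Mo}. Seeking the solution in the range of a right inverse, and
proving injectivity by a Lipschitz estimate for the metric
$\sup_nd(f^nx,f^ny)$, are ideas of Robbin \cite{R1}; see also
\cite{BK}. The pointwise form of transversality in Lemma
\ref{L:sum} is, apart from the rate, the one studied by Ma\~{n}\'{e}
\cite{M1}. Closest to our construction is recent work of Tikhomirov
\cite{T1,T2}, who glues solutions along finite pieces of orbits by
continuous selection or by a partition of unity. In \cite{T2} this
yields an approximate right inverse and then structural stability,
even for noninvertible maps. That argument first needs a possibly
discontinuous splitting of $TM$ with uniform bounds, invariant up to
inclusion, and it inverts the conjugacy by constructing a second,
compatible semiconjugacy. The main theorems of \cite{T1,T2} do not
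concern H\"{o}lder regularity. We also glue by a partition of unity,
but we need neither uniform bounds nor a second semiconjugacy.

The proof has three steps. In Section 2 we truncate a Green function
along each orbit and glue the results. We prescribe an exponentially
small error at each time separately. This allows the truncation time
to depend arbitrarily on the point, and is the reason why no
uniformity is needed.

In Section 3 the ordinary Implicit Function Theorem gives a
semiconjugacy. Since the glued Green function is smooth and has finite
range, the equation we solve is a $C^1$ relation among finitely many
values of the unknown along an orbit. Regularity can be read off from
this relation by the Mean Value Theorem.

In Section 4 we do so, using Robbin's metric with an exponential weight
inserted. A single inequality then gives injectivity and both
H\"{o}lder estimates.

\section{Existence of approximate Green functions}

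In this section we construct a smooth kernel of finite range that
almost inverts the linearized conjugacy equation. From now on $f$,
$\lambda$ and $\alpha$ are as in Theorem \ref{T:main2}. Fix numbers
\[
\lambda<\nu<\mu<l(f)^{-\alpha}\leq1,
\]
and put $c_n=c\,\nu^{|n|}$ for $n\in\Z$, where $c>0$ is determined by
\begin{equation}\label{E:c}
\sum_{n\in\Z}\mu^{-|n|}c_n=\frac12 .
\end{equation}
We write $|\cdot|$ for the Euclidean norm of vectors and the operator
norm of matrices, and $\|\cdot\|$ for the supremum norm of maps on
$M$. By compactness, the Euclidean and Riemannian norms on $TM$ are
comparable, and so are $|x-y|$ and $d(x,y)$.

We use two textbook facts (see \cite{HPPS}, \cite[Chapter 3]{Bo},
\cite{S}).
\begin{itemize}
\item[(a)] For small $\delta>0$, the local stable manifolds
$W^s_\delta(p)$, $p\in\Omega$, form a continuous family of $C^1$ discs
with $T_pW^s_\delta(p)=E^s_p$, and $W^s(p)$ is the increasing union of
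the discs $f^{-n}(W^s_\delta(f^np))$, $n\geq0$. The same holds for
unstable manifolds, with $f^{-1}$ in place of $f$.
\item[(b)] Under Axiom A, each point of $M$ belongs to
$W^s(p)\cap W^u(q)$ for some $p,q\in\Omega$.
\end{itemize}
They enter only through the following lemma, which asserts no
uniformity in $x$.

\begin{lemma}\label{L:sum}
For every $x\in M$ we have $T_xM=F^s_x+F^u_x$, where
\begin{align*}
F^s_x&=\{v\in T_xM:|Tf^n(v)|=o(\nu^n)\text{ as }n\to+\infty\},\\
F^u_x&=\{v\in T_xM:|Tf^{-n}(v)|=o(\nu^n)\text{ as }n\to+\infty\}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\lambda<\lambda_1<\nu$. By (a), \eqref{E:lambda} and the
compactness of $\Omega$, for small $\delta$ the Riemannian norm of
$Tf$ is at most $\lambda_1$ on all tangent spaces of all the discs
$W^s_\delta(p)$. Take $p,q$ for $x$ as in (b). If $v\in T_xW^s(p)$,
then $Tf^n(v)$ is tangent to $W^s_\delta(f^np)$ for all large $n$, so
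$|Tf^n(v)|=O(\lambda_1^n)$. Hence $T_xW^s(p)\subset F^s_x$, and
likewise $T_xW^u(q)\subset F^u_x$. Now apply strong transversality.
\end{proof}

Let $U$ be the open $r$-neighborhood of $M$ in $\R^m$, with $r$ so
small that the nearest point projection $\pi$ onto $M$ is defined and
smooth near $\overline U$. For $g\in C^1(M,\R^m)$ put
$\hat g=g\circ\pi$. For $x\in M$, the matrix $D\pi(x)$ is the
orthogonal projection onto $T_xM$, and
\[
A(x)=D\hat f(x)=T_xf\circ D\pi(x)
\]
is an $m\times m$ matrix which depends continuously on $x$ and agrees
with $T_xf$ on $T_xM$. For a sequence $\Gamma=(\Gamma_n)_{n\in\Z}$ of
$m\times m$ matrices, define its \emph{errors} at $x\in M$ by
\[
R_n(x,\Gamma)=\delta_{n0}I+A(f^{n-1}x)\Gamma_{n-1}-\Gamma_n,
\qquad n\in\Z,
\]
where $\delta_{n0}$ is the Kronecker symbol. A Green function along
the orbit of $x$ is a sequence whose errors all vanish. We call
$\Gamma$ \emph{admissible at $x$} if it has finitely many nonzero
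terms and $|R_n(x,\Gamma)|<c_n$ for all $n\in\Z$.

\begin{theorem}\label{T:1}
There are an integer $N\geq1$ and $C^\infty$ matrix-valued functions
$G_n$ on $M$, $n\in\Z$, with $G_n=0$ for $|n|\geq N$, such that
$G(x)=(G_n(x))_{n\in\Z}$ is admissible at $x$ for every $x\in M$.
\end{theorem}

\begin{proof}
We first find an admissible sequence at a single point $p\in M$. By
Lemma \ref{L:sum} we can write $D\pi(p)=P^s+P^u$ with linear maps
$P^s:\R^m\to F^s_p$ and $P^u:\R^m\to F^u_p$. Put
\[
\Gamma_n=\begin{cases}
T_pf^n\circ P^s,&n>0,\\
I-P^u,&n=0,\\
-T_pf^n\circ P^u,&n<0.
\end{cases}
\]
Then $R_n(p,\Gamma)=0$ for all $n$. For $n\neq0,1$ this is the chain
rule, and for $n=0,1$ it follows from $A(f^{-1}p)\Gamma_{-1}=-P^u$ and
$A(p)\Gamma_0=T_pf\circ P^s$. Also $|\Gamma_n|=o(\nu^{|n|})$ as
$|n|\to\infty$. Choose $N_p\geq2$ so that $|\Gamma_n|<c_n$ for
$|n|\geq N_p-1$, and obtain $\Gamma^p$ from $\Gamma$ by replacing the
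terms with $|n|\geq N_p$ by zero. The errors of $\Gamma^p$ at $p$
vanish except possibly for $n=N_p$ and $n=1-N_p$, where they equal
$\Gamma_n$ and $-\Gamma_n$ respectively. So $\Gamma^p$ is admissible
at $p$.

The errors $R_n(x,\Gamma^p)$ are continuous in $x$ and vanish
identically for $|n|>N_p$. Therefore the same sequence $\Gamma^p$ is
admissible at every point of an open neighborhood $V_p$ of $p$. Cover
$M$ by $V_{p_1},\dots,V_{p_k}$, take a subordinate smooth partition of
unity $\theta_1,\dots,\theta_k$, and set
\[
G(x)=\sum_{i=1}^k\theta_i(x)\Gamma^{p_i},\qquad N=\max_iN_{p_i}.
\]
Since $R_n(x,\Gamma)$ is affine in $\Gamma$, a convex combination of
sequences admissible at $x$ is admissible at $x$. This applies to
$G(x)$.
\end{proof}

We abbreviate $R_n(x)=R_n(x,G(x))$. Below, all sums over $n$ run over
$|n|\leq N$. Outside this range $G_n$, $G_{n-1}$ and $R_n$ vanish.

\section{Existence of semiconjugacies}

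Let $X=C^0(M,\R^m)$, and define a bounded linear operator $J$ on $X$
by
\[
J\xi(x)=\sum_nG_n(f^{-n}x)\,\xi(f^{-n}x).
\]
Shifting the index of summation gives
\begin{equation}\label{E:shift}
J\xi(f^{-1}x)=\sum_nG_{n-1}(f^{-n}x)\,\xi(f^{-n}x).
\end{equation}
We look for the conjugacy in the form $\id+J\xi$.

\begin{theorem}\label{T:2}
There are a neighborhood $\mathcal{N}_0$ of $f$ in $\Diff$ and a $C^1$
map $\mathcal{N}_0\to X$, $g\mapsto\xi_g$, with $\xi_f=0$, such that
\begin{itemize}
\item[(i)] $h_g=\id+J\xi_g$ maps $M$ into $M$, and $gh_g=h_gf$;
\item[(ii)] given $\varepsilon>0$, for all $g$ close enough to $f$ and
all $x,y\in M$,
\[
|\xi_g(x)-\xi_g(y)|\leq\varepsilon|x-y|
+\sum_nc_n\,|\xi_g(f^{-n}x)-\xi_g(f^{-n}y)|.
\]
\end{itemize}
\end{theorem}

\begin{proof}
For $g\in C^1(M,\R^m)$ and $u\in X$ with $\|u\|<r$, let
$\Phi(g,u)=\hat g\circ(\id+u)\in X$. The map $\Phi$ is $C^1$. Indeed,
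it is bounded and linear in $g$, and
\[
\|\Phi(g,u)-\Phi(g,u')\|\leq\mathrm{const}\cdot\|g\|_{C^1}\|u-u'\|,
\]
so the partial derivative in $g$ is continuous. The partial derivative
in $u$ is multiplication by $D\hat g\circ(\id+u)$. It exists and is
continuous in $(g,u)$ because $D\hat g$ is uniformly continuous on
$\overline U$ and depends continuously on $g$ in the supremum norm.
Hence
\[
\Psi(g,\xi)=\hat g\circ(\id+J\xi)\circ f^{-1}-(\id+J\xi)
\]
is a $C^1$ map from a neighborhood of $(f,0)$ in $\Diff\times X$ to
$X$, with $\Psi(f,0)=0$. By \eqref{E:shift} and the definition of
$R_n$,
\[
D_2\Psi(f,0)=R-1,\qquad\text{where}\quad
R\xi(x)=\sum_nR_n(f^{-n}x)\,\xi(f^{-n}x).
\]
The norm of $R$ is at most $\sum_nc_n\leq\frac12$, so $R-1$ is
invertible. The Implicit Function Theorem gives a $C^1$ map
$g\mapsto\xi_g$ near $f$ with $\xi_f=0$ and $\Psi(g,\xi_g)=0$. The last
equation says that $h_g=\hat g\circ h_g\circ f^{-1}$. Since $\hat g$
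takes values in $M$ and equals $g$ on $M$, this proves (i).

For (ii) we write the same equation pointwise. For $x\in M$ and small
$a=(a_n)_{|n|\leq N}\in(\R^m)^{2N+1}$, put
\[
\Theta_g(x,a)=a_0
+\hat g\Big(f^{-1}x+\sum_nG_{n-1}(f^{-n}x)a_n\Big)
-x-\sum_nG_n(f^{-n}x)a_n .
\]
By \eqref{E:shift}, the equation $\Psi(g,\xi_g)=0$ reads
\begin{equation}\label{E:fixed}
\xi_g(x)=\Theta_g\big(x,(\xi_g(f^{-n}x))_{|n|\leq N}\big),
\qquad x\in M.
\end{equation}
The map $\Theta_g$ is $C^1$, and both it and its derivative are jointly
continuous in $(g,x,a)$. At $g=f$, $a=0$ we have, for all $x\in M$,
\[
\Theta_f(x,0)=0,\qquad
\Big|\frac{\partial\Theta_f}{\partial a_n}(x,0)\Big|
=|R_n(f^{-n}x)|<c_n .
\]
As $M$ is compact, the first relation shows that
$\Theta_g(\cdot,a)\to0$ in $C^1(M,\R^m)$ when $(g,a)\to(f,0)$, and the
finitely many strict inequalities persist near $(f,0)$. So there is
$\tau>0$ such that, for $g$ close to $f$ and $\max_n|a_n|\leq\tau$, the
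map $\Theta_g(\cdot,a)$ is $\varepsilon$-Lipschitz for the Euclidean
distance and $|\partial\Theta_g/\partial a_n|\leq c_n$ on all of $M$.
If also $\max_n|b_n|\leq\tau$, the Mean Value Theorem gives
\[
|\Theta_g(x,a)-\Theta_g(y,b)|\leq\varepsilon|x-y|+\sum_nc_n|a_n-b_n|.
\]
For $g$ close to $f$ we have $\|\xi_g\|\leq\tau$, and (ii) follows from
\eqref{E:fixed}.
\end{proof}

\section{Proof of Theorem \ref{T:main2}}

It remains to show that $h_g$ is invertible and to estimate $h_g$ and
$h_g^{-1}$. For $x,y\in M$ and a bounded vector- or matrix-valued
function $v$ on $M$, define
\[
[v]_{x,y}=\sup_{j\in\Z}\mu^{|j|}\,|v(f^jx)-v(f^jy)|.
\]
This is a seminorm in $v$, and it is finite because $\mu\leq1$. From
$\mu^{|j|}\leq\mu^{-|n|}\mu^{|j-n|}$ we get
\begin{equation}\label{E:weight}
[v\circ f^{-n}]_{x,y}\leq\mu^{-|n|}[v]_{x,y}.
\end{equation}

\begin{lemma}\label{L:key}
Given $\varepsilon>0$, for all $g$ close enough to $f$ and all
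$x,y\in M$,
\[
[h_g-\id]_{x,y}\leq\varepsilon\,[\id]_{x,y}.
\]
\end{lemma}

\begin{proof}
We drop the subscripts $x,y$. Apply Theorem \ref{T:2}(ii), with a
number $\varepsilon'>0$, to the points $f^jx$ and $f^jy$, multiply by
$\mu^{|j|}$, and take the supremum over $j$. By \eqref{E:weight} and
\eqref{E:c},
\[
[\xi_g]\leq\varepsilon'[\id]+\sum_nc_n\mu^{-|n|}[\xi_g]
\leq\varepsilon'[\id]+\tfrac12[\xi_g].
\]
Since $[\xi_g]$ is finite, $[\xi_g]\leq2\varepsilon'[\id]$. Each $G_n$
is Lipschitz for the Euclidean distance, so
$[G_n]\leq\Lip(G_n)[\id]$. As
$h_g-\id=\sum_n(G_n\xi_g)\circ f^{-n}$, we obtain
\[
[h_g-\id]\leq\sum_n\mu^{-|n|}
\big(\|G_n\|\,[\xi_g]+[G_n]\,\|\xi_g\|\big)
\leq C\,(\varepsilon'+\|\xi_g\|)\,[\id],
\]
with $C$ depending only on $G$ and $\mu$. Take
$\varepsilon'=\varepsilon/(2C)$ and recall that $\|\xi_g\|\to0$ as
$g\to f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}]
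By Theorem \ref{T:2}, $g\mapsto h_g$ is a $C^1$ map into $X$ with
values in the submanifold $C^0(M,M)$, and $h_f=\id$. For $g\in\Diff$
consider the metric
\[
\rho_g(x,y)=\sup_{j\in\Z}\mu^{|j|}\,|g^jx-g^jy|.
\]
There is a constant $C_0$ such that $|p-q|\leq C_0\,d(p,q)^\alpha$ for
all $p,q\in M$. Every $g$ close to $f$ satisfies
$\mu\,l(g)^\alpha\leq1$, and therefore
\begin{equation}\label{E:holder}
\rho_g(x,y)\leq\sup_{j\in\Z}C_0\,\mu^{|j|}
\big(l(g)^{|j|}d(x,y)\big)^\alpha\leq C_0\,d(x,y)^\alpha.
\end{equation}

Let $0<\varepsilon\leq\frac12$. Take $g$ so close to $f$ that Lemma
\ref{L:key} and \eqref{E:holder} apply and that $h=h_g$ and $u=h-\id$
satisfy $\|u\|\leq\varepsilon$. We may also assume that $h$ maps each
component of $M$ into itself. We have $[\id]_{x,y}=\rho_f(x,y)$, and
$[h]_{x,y}=\rho_g(hx,hy)$ because $hf^j=g^jh$ for all $j\in\Z$. So
Lemma \ref{L:key} and the triangle inequality give
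\begin{equation}\label{E:inj}
\rho_g(hx,hy)\geq\tfrac12\,\rho_f(x,y).
\end{equation}
In particular $h$ is injective. Its image is compact, is open by
invariance of domain, and meets every component of $M$. Thus $h$ is a
homeomorphism of $M$, and $g=hfh^{-1}$.

Finally, Lemma \ref{L:key} gives
$|u(x)-u(y)|\leq\varepsilon\rho_f(x,y)$. By \eqref{E:holder} for $f$,
and by \eqref{E:inj} and \eqref{E:holder} for $g$, it follows that
\[
|u(x)-u(y)|\leq C_0\varepsilon\,d(x,y)^\alpha,\qquad
|u(x)-u(y)|\leq2C_0\varepsilon\,d(hx,hy)^\alpha .
\]
Hence $h-\id=u$ and $h^{-1}-\id=-u\circ h^{-1}$ both have supremum norm
at most $\varepsilon$ and $\alpha$-H\"{o}lder constant at most
$2C_0\varepsilon$. For small $\varepsilon$, both $h$ and $h^{-1}$
therefore lie in $\mathcal{V}$. This proves Theorem \ref{T:main2}.
Since $\lambda\,l(f)^\alpha<1$ holds for all small $\alpha>0$, Theorem
\ref{T:main} follows.
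\end{proof}

\begin{thebibliography}{99}

\bibitem{An} J. An, \emph{H\"{o}lder stability of diffeomorphisms},
arXiv:0708.4076 (2007).

\bibitem{BK} P. Berger and A. Kocsard, \emph{Structural stability of
the inverse limit of endomorphisms}, arXiv:1306.6799 (2013).

\bibitem{Bo} R. Bowen, \emph{Equilibrium states and the ergodic theory
of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{HPPS} M. Hirsch, J. Palis, C. Pugh and M. Shub,
\emph{Neighborhoods of hyperbolic sets}, Invent. Math. 9 (1970),
121--134.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the
modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem{M1} R. Ma\~{n}\'{e}, \emph{Characterizations of AS
diffeomorphisms}, in: Geometry and Topology, Lecture Notes in Math.
597, Springer, 1977, 389--394.

\bibitem{M2} R. Ma\~{n}\'{e}, \emph{A proof of the $C^1$ stability
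conjecture}, Publ. Math. IH\'{E}S 66 (1987), 161--210.

\bibitem{Mo} J. Moser, \emph{On a theorem of Anosov}, J. Differential
Equations 5 (1969), 411--440.

\bibitem{R1} J. W. Robbin, \emph{A structural stability theorem},
Ann. of Math. (2) 94 (1971), 447--493.

\bibitem{R2} C. Robinson, \emph{Structural stability of $C^1$
diffeomorphisms}, J. Differential Equations 22 (1976), 28--73.

\bibitem{S} M. Shub, \emph{Global stability of dynamical systems},
Springer, 1987.

\bibitem{T1} S. Tikhomirov, \emph{Discontinuous generalized
hyperbolicity and structural stability}, arXiv:2610.04179 (2026).

\bibitem{T2} S. Tikhomirov, \emph{Structural stability of
endomorphisms: generalized hyperbolicity approach}, arXiv:2612.33691
(2026).

\end{thebibliography}

\end{document}
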